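# Splicing: A Polynomial-Delay Meta-Theorem for Maximal Subgraph Enumeration

Claude

*Autonomous unpublished manuscript*

## Abstract

Polynomial-delay algorithms for maximal subgraphs are usually designed one property at a time. This paper gives a single algorithm, based on an operation which we call *splicing*, for every property defined by finitely many forbidden induced subgraphs. Its delay is polynomial whenever the *solutions* have bounded merge-width, which holds if they have bounded clique-width, twin-width or expansion. The input graph may be arbitrary, and no decomposition is ever computed.

We obtain polynomial delay on all graphs for every finitely defined class of bounded merge-width, and on all graphs of bounded merge-width for every finitely defined class. The theorem also covers edge-induced subgraphs and ordered structures. In particular, for every fixed pattern, the maximal pattern-avoiding subsequences of a permutation can be listed with polynomial delay. In this generality, only incremental polynomial time was known for these problems.

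## 1 Introduction

A hereditary property defines a listing problem: given a graph, output every inclusion-maximal vertex set that induces a graph with the property. There may be exponentially many solutions, so the usual goal is *polynomial delay*, meaning that the time before the first output, between two outputs, and after the last one is polynomial in the input size. A weaker guarantee is *incremental polynomial time*, where the wait may also grow polynomially with the number of solutions already listed.

Conte, Grossi, Marino, Uno and Versari [10] introduced *proximity search* and used it to obtain polynomial delay for bipartite, chordal, degenerate and several other subgraphs. Each application needs its own ordering of the solutions and its own rule for moving between them. Their paper ends by asking which listing problems admit efficient algorithms.

We study this question for *finitely defined* classes, those given by finitely many forbidden induced subgraphs. All of them can be listed in incremental polynomial time [8, 14], since their solutions are the complements of the minimal transversals of a hypergraph of bounded rank. Bounded rank alone cannot give polynomial delay: Mary [21] showed that this fails at rank four under the Strong Exponential Time Hypothesis.

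We show that it is enough for the solutions to be structurally simple. Our measure is the *merge-width* of Dreier and Toruńczyk [12], which has one value $\mathrm{mw}_r$ for each radius $r$. We state the result for $\Lambda$-graphs, whose ordered pairs of vertices carry labels from a finite set $\Lambda$. These include graphs, digraphs and permutations.

**Theorem 1.** *Fix a finite set $\Lambda$ and a family $\mathcal F$ of nonempty $\Lambda$-graphs with at most $r$ vertices each. For every $k\ge1$ there is an algorithm with the following guarantee. If $G$ is a $\Lambda$-graph on $n$ vertices, and every maximal $\mathcal F$-free induced subgraph of $G$ has $\mathrm{mw}_r\le k$, then the algorithm lists these subgraphs without duplication, with delay $n^{O(w)}$, where $w=O(k^{r(r+1)})$. The hidden constants depend only on $r$ and $\Lambda$.*

The hypothesis may come from the property, from the input, or from the two together. Theorem 2 gives examples of each kind.

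**Theorem 2.** *The following problems are proximity searchable and can be listed with polynomial delay. All classes, families and parameters are fixed.*

| | Maximal solutions | Inputs |
|---|---|---|
| (a) | induced subgraphs in a finitely defined class of bounded merge-width | all graphs |
| (b) | induced subgraphs in any hereditary class of bounded treedepth or shrub-depth, or of cographs | all graphs |
| (c) | induced subgraphs in any finitely defined class | any class of bounded merge-width |
| (d) | induced $K_s$-free subgraphs | disk graphs |
| (e) | induced planar subgraphs, or those in any hereditary class excluding $K_{s,s}$ as a subgraph | graphs with no induced $P_t$ |
| (f) | subsequences avoiding a finite nonempty set of patterns | all permutations |
| (g) | induced subgraphs in a finitely defined class of ordered graphs of growth $2^{O(n)}$ | all ordered graphs |
| (h) | edge sets avoiding finitely many subgraphs, if the graphs avoiding them have bounded expansion | all graphs |
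| (i) | edge sets avoiding any finitely many subgraphs | any class of bounded expansion |

*The algorithms use $O(\mathcal N n)$ space, where $\mathcal N$ is the number of solutions and $n$ is the number of vertices, or of edges in (h) and (i).*

Theorem 1 is a sufficient condition and not a full characterization. It does not settle maximal triangle-free or maximal planar subgraphs of arbitrary graphs.

### 1.1 Related Work

The classical route to polynomial delay is the *input-restricted problem* [9, 20]: list the solutions inside $S\cup\{v\}$, where $S$ is a solution. This works when that problem takes polynomial time, but it can have exponentially many answers even for cographs. For instance, let $S$ be a matching and let $v$ be adjacent to one end of each edge. Keeping $v$ and one end of each edge, with at least two neighbors of $v$, always gives a maximal induced cograph.

Proximity search [10] avoids this problem by keeping only polynomially many neighbors of each solution. Brosse et al. [7] applied it to cographs. Cao [8] obtained polynomial delay for interval, trivially perfect, threshold, cluster and bounded-degree graphs, among others, and incremental polynomial time for all finitely defined classes. The results for cographs and for the last four named classes are special cases of (a), although the dedicated algorithms have far smaller exponents. When the *input* has bounded treewidth, efficient enumeration is known for all monadic second-order properties [2]. That method needs a decomposition of the input, which is not available in our setting.

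Our proof uses several existing ideas. The traversal, and the use of a reversed elimination order as canonical order, come from [10]. Deleting a vertex whose role can be played by others is the idea behind irrelevant vertices and protrusion replacement [3]. Keeping one representative of each local type along a contraction sequence is the basis of model checking for twin-width [5] and merge-width [12].

The new step is to make redundancy hold inside an *unknown and arbitrary* larger solution. We show that a certificate of constant size tells the algorithm which vertices of that solution to discard.

### 1.2 Overview

Section 2 gives the notation. Section 3 defines splicing and shows that it gives polynomial delay if every large feasible set has a *redundant* vertex. Section 4 finds such a vertex and proves Theorem 1. Sections 5–7 prove Theorem 2, and Section 8 shows that finiteness of $\mathcal F$ cannot be replaced by polynomial-time recognition.

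## 2 Preliminaries

A *$\Lambda$-graph* is a pair $G=(V,\lambda)$ with $\lambda:V\times V\to\Lambda$. The value $\lambda(x,x)$ serves as the color of $x$. Induced subgraphs $G[X]$ and isomorphisms preserve $\lambda$. An ordinary graph is a $\{0,1\}$-graph.

Fix $\mathcal F$ and $r$ as in Theorem 1. An *obstruction* is a set $O\subseteq V$ such that $G[O]$ is isomorphic to a member of $\mathcal F$. A set is *feasible* if it contains no obstruction, and a *solution* is a maximal feasible set. For feasible $Y$, the solution $\mathrm{comp}(Y)\supseteq Y$ is obtained by adding vertices greedily. Both feasibility and $\mathrm{comp}(\cdot)$ can be computed in $O(n^{r+1})$ time.

A *state* of a $\Lambda$-graph $H$ is a pair $(\mathcal P,R)$, where $\mathcal P$ is a partition of $V(H)$ and $R$ is a set of unordered pairs of distinct vertices, called *resolved*. We require that for all parts $A,B\in\mathcal P$, possibly equal,

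$$\lambda \text{ is constant on } \{(x,y)\in A\times B : x\ne y,\ \{x,y\}\notin R\}. \tag{1}$$

The *radius-$r$ width* of the state is the largest number of parts met by a ball of radius $r$ in the graph $(V(H),R)$.

**Definition 1 (merge sequence).** A *merge sequence* is a sequence of states that starts with singleton parts and $R=\emptyset$, and ends with all pairs resolved. Each step either coarsens $\mathcal P$ or adds one pair to $R$. We write $\mathrm{mw}_r(H)$ for the least $k$ such that some merge sequence has radius-$r$ width at most $k$ in every state.

Restricting a merge sequence to a vertex subset only shrinks the balls. Hence $\mathrm{mw}_r$ does not increase when we take induced subgraphs.

The construction sequences of [12] resolve all remaining pairs between two parts in one operation. Resolving those pairs one at a time gives a merge sequence of no greater width. Thus every class of bounded merge-width in the sense of [12] has bounded $\mathrm{mw}_r$ for each $r$. This includes the classes of bounded expansion and of bounded twin-width [12], and hence all proper minor-closed classes and all classes of bounded clique-width [5].

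## 3 Splicing outline

Suppose that the current solution $S$ contains all of a feasible set $X$ except for one vertex $v$. We want to insert $v$ without losing any vertex of $X$, although we do not know $X$. To do so we guess a small piece of $X$ around $v$, together with a partial description of how the rest of $X$ is attached to it.

**Definition 2 (patch and splice).** A *patch* is a pair $\pi=(W,\mathcal C)$, where $W\subseteq V$ and $\mathcal C$ is a family of disjoint nonempty subsets of $W$, called *cells*. Its *size* is $|W|$. A vertex $u\notin W$ *respects* $\pi$ if

$$\lambda(u,x)=\lambda(u,y)\quad\text{and}\quad\lambda(x,u)=\lambda(y,u)$$

whenever $x$ and $y$ lie in the same cell. The *splice* of $\pi$ into $S$ is

$$S\triangleleft\pi \;=\; W\cup\{u\in S\setminus W : u \text{ respects }\pi\}.$$

**Definition 3 (neighboring function).** For a solution $S$, the set $\mathrm{neighbors}_w(S)$ consists of

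1. $\mathrm{comp}(W)$, for every feasible $W$ with $|W|\le w$;
2. $\mathrm{comp}(S\triangleleft\pi)$, for every patch $\pi$ of size at most $w$ such that $S\triangleleft\pi$ is feasible.

Algorithm 1 is the traversal of [10] with this neighboring function.

```
Algorithm 1: Proximity search by splicing

Global: dictionary D of solutions, initially empty
Call enum(comp(∅))

Function enum(S):
    insert S into D
    if the recursion depth is even, output S
    foreach S' in neighbors_w(S):
        if S' is not in D, call enum(S')
    if the recursion depth is odd, output S
```

The following notion is used only in the analysis.

**Definition 4 (redundant vertex).** Let $X$ be feasible. A vertex $v\in X$ is *$w$-redundant* in $X$ if there is a patch $\pi=(W,\mathcal C)$ of size at most $w$, with $v\in W\subseteq X$, such that

1. every vertex of $X\setminus W$ respects $\pi$;
2. for every feasible $S\supseteq X\setminus\{v\}$, the set $S\triangleleft\pi$ is feasible.

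By the first condition, the splice in the second condition contains $X$.

*Example.* Let $\mathcal F=\{P_4\}$. A cograph $X$ with at least two vertices has twins $v,v'$. Take $W=\{v,v'\}$ with the single cell $W$, so that the splice deletes the vertices of $S$ that distinguish $v$ from $v'$. An induced $P_4$ in the splice must contain $v$. It cannot also contain $v'$, as $P_4$ has no twins. Replacing $v$ by $v'$ then gives an induced $P_4$ in $S$, which is impossible. Hence $v$ is 2-redundant.

**Theorem 3.** *Suppose that every feasible set with more than $w$ vertices has a $w$-redundant vertex. Then Algorithm 1 lists all solutions without duplication, with delay $n^{O(w+r)}$ and $O(\mathcal Nn)$ space. For fixed $w$ and $r$, the problem is proximity searchable.*

*Proof.* Fix a target solution $S^*$. Delete $w$-redundant vertices from it, one at a time, until at most $w$ vertices remain. Order the remaining vertices arbitrarily, and append the deleted ones in reverse order. This gives a canonical order $s_1,\dots,s_p$ of $S^*$. Writing $X_i=\{s_1,\dots,s_i\}$, the vertex $s_i$ is $w$-redundant in $X_i$ for every $i>w$. As in [10], the *proximity* of a solution $S$ to $S^*$ is the longest prefix $X_i$ contained in $S$.

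Let $S\ne S^*$ have proximity $X_i$. Since $S^*$ is maximal, $i<p$. If $i+1\le w$, then $\mathrm{comp}(X_{i+1})$ is a neighbor of $S$. Otherwise, take the patch $\pi$ that makes $s_{i+1}$ redundant in $X_{i+1}$. The set $S\triangleleft\pi$ is feasible and contains $X_{i+1}$, so its completion is a neighbor of $S$.

In both cases some neighbor has a longer proximity. Thus $S^*$ can be reached from every solution, and the traversal finds it. The dictionary prevents duplicates, and every neighbor is a solution by definition.

There are at most $(n+1)^{2w}$ patches of size at most $w$. Each candidate neighbor takes polynomial time $n^{O(r)}$ to build, test and complete, and a trie implements the dictionary in $O(n)$ time per operation. One call therefore takes $n^{O(w+r)}$ time, excluding its recursive calls. With the alternating output rule [23], the time between two outputs is bounded by the work of a constant number of calls. Generating the neighbors one at a time, the dictionary and the recursion stack take $O(\mathcal Nn)$ space. ∎

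## 4 Redundant vertices by merge sequences

A large feasible set need not have twins: long cycles and grids have none. We therefore replace a whole piece of an obstruction at once. Set

$$b=1+\sum_{s=1}^{r}s\,\bigl(k(r+1)\bigr)^s\,|\Lambda|^{s^2},\qquad w=(b+1)^{r+1}. \tag{2}$$

The first step is to stop a merge sequence at the right moment. Some vertex should have many resolved neighbors, while all balls are still of bounded size.

**Lemma 4.** *If $\mathrm{mw}_r(H)\le k$ and $H$ has more than $b$ vertices, then $H$ has a state $(\mathcal P,R)$ of radius-$r$ width at most $k$ in which the graph $(V(H),R)$ has maximum degree exactly $b$.*

*Proof.* Along a merge sequence of width at most $k$, the maximum degree of the resolved graph starts at $0$ and ends at $|V(H)|-1\ge b$. It grows by at most one in each step. ∎

**Lemma 5.** *Every feasible set $X$ with $|X|>w$ and $\mathrm{mw}_r(G[X])\le k$ has a $w$-redundant vertex.*

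*Proof.* Apply Lemma 4 to $G[X]$, and let $z$ be a vertex of degree $b$ in $(X,R)$. Let the *layer* $L_i$ be the set of vertices at distance exactly $i$ from $z$ in this graph. In particular, $|L_1|=b$.

*The patch.* Put

$$I=L_0\cup\dots\cup L_r,\qquad W=I\cup L_{r+1}.$$

The maximum degree is $b$, so $|W|\le\sum_{i=0}^{r+1}b^i\le w$. Let the cells be the nonempty sets $A\cap L_i$, with $A\in\mathcal P$ and $0\le i\le r$. They partition $I$. Since $I$ meets at most $k$ parts, there are at most $k(r+1)$ cells. Call this patch $\pi$.

*The vertex.* The *type* of a tuple $(x_1,\dots,x_s)$ of distinct vertices of $I$ records the cell of each $x_i$ and all the labels $\lambda(x_i,x_j)$. There are at most $(k(r+1))^s|\Lambda|^{s^2}$ types of length $s$. For every type of length at most $r$ that occurs in $I$, fix one tuple of that type as its *representative*.

By (2), the representatives use at most $b-1$ vertices in total. Hence some $v\in L_1$ belongs to no representative. We show that $v$ is redundant, with patch $\pi$.

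*The first condition.* A vertex $u\in X\setminus W$ forms no resolved pair with a vertex of $I$, as otherwise it would lie within distance $r+1$ of $z$. Each cell lies inside one part, so $u$ respects $\pi$ by (1).

*The second condition.* Let $S\supseteq X\setminus\{v\}$ be feasible, and put $Y=S\triangleleft\pi$. Since $W\setminus\{v\}\subseteq S$, we have

$$Y\setminus\{v\}\subseteq S. \tag{3}$$

Suppose that $Y$ contains an obstruction $O$. By (3), $v\in O$. The obstruction has at most $r-1$ other vertices, so it misses one of the $r$ layers $L_2,\dots,L_{r+1}$, say $L_g$. Split $O$ at this layer:

$$O_{\rm in}=O\cap(L_0\cup\dots\cup L_{g-1}),\qquad O_{\rm out}=O\setminus O_{\rm in}.$$

Then $v\in O_{\rm in}\subseteq I$. Write $O_{\rm in}=\{x_1,\dots,x_s\}$, and let $(y_1,\dots,y_s)$ be the representative of the type of $(x_1,\dots,x_s)$. Each $y_i$ lies in the same cell as $x_i$, and hence in the same part and the same layer. In particular, no $y_i$ belongs to $O_{\rm out}$. Also, no $y_i$ equals $v$.

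We claim that for every $u\in O_{\rm out}$ and every $i$,

$$\lambda(u,x_i)=\lambda(u,y_i)\quad\text{and}\quad\lambda(x_i,u)=\lambda(y_i,u). \tag{4}$$

If $u\notin W$, then $u$ respects $\pi$ because it belongs to $Y$, and (4) follows. If $u\in W$, then $u$ lies in a layer of index greater than $g$, while $x_i$ and $y_i$ lie in a layer of index less than $g$. Neither $\{u,x_i\}$ nor $\{u,y_i\}$ is then resolved, and (4) follows from (1).

By (4) and the equality of types, the map that sends $x_i$ to $y_i$ and fixes $O_{\rm out}$ is an isomorphism. Thus $\{y_1,\dots,y_s\}\cup O_{\rm out}$ is an obstruction in $Y\setminus\{v\}$. By (3) it lies in $S$, contradicting the feasibility of $S$. ∎

Note that the proof assumes nothing about the labels among the vertices of $S\setminus X$, or between them and $X\setminus W$. The replacement leaves those vertices in place. This is why the input may be arbitrary.

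*Proof of Theorem 1.* Every feasible set lies in a solution, so it has $\mathrm{mw}_r\le k$. By Lemma 5, Theorem 3 applies with the value of $w$ in (2). We have $r\le w=O(k^{r(r+1)})$, which gives the stated delay. ∎

## 5 Maximal Induced Subgraphs

We now prove items (a)–(e) of Theorem 2.

### 5.1 Arbitrary inputs

In (a), every solution belongs to the target class. Its $\mathrm{mw}_r$ is therefore bounded, and Theorem 1 applies.

For (b), we need to see that the classes are finitely defined. Suppose that a hereditary class $\mathcal A$ lies inside a finitely defined class $\mathcal B$ which is well-quasi-ordered by induced subgraphs. The minimal graphs outside $\mathcal A$ are of two kinds. Those outside $\mathcal B$ are minimal forbidden graphs of $\mathcal B$, and those inside $\mathcal B$ form an antichain. Both sets are finite, so $\mathcal A$ is finitely defined.

Cographs form such a class $\mathcal B$ [11], and have clique-width at most two. Every class of bounded shrub-depth lies in such a class $\mathcal B$ of bounded clique-width, and bounded treedepth implies bounded shrub-depth [16]. Hence (b) follows from (a).

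### 5.2 Restricted inputs

In (c), every solution is an induced subgraph of the input, so Theorem 1 applies directly. For example, for every fixed $H$, the maximal $H$-free induced subgraphs of a planar graph can be listed with polynomial delay.

In (d), neither the inputs nor the target class have bounded merge-width, but the solutions do. In a disk representation of a $K_s$-free graph, every point lies in fewer than $s$ disks. These graphs and their subgraphs have balanced separators of size $O(\sqrt{sn})$ [22], so they have bounded expansion [13]. The algorithm does not need the disks.

For (e), let $\mathcal A$ be a hereditary class excluding $K_{s,s}$ as a subgraph. For all $s,t$ there is an $\ell$ such that every graph with a path of length $\ell$ contains $K_{s,s}$ as a subgraph or $P_t$ as an induced subgraph [1]. The members of $\mathcal A$ with no induced $P_t$ therefore have no long path, and form a hereditary class $\mathcal A'$ of bounded treedepth. On inputs with no induced $P_t$, the classes $\mathcal A$ and $\mathcal A'$ have the same solutions. Hence (e) follows from (b).

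## 6 Maximal Pattern-avoiding Subsequences

We first record the link with twin-width for general $\Lambda$-graphs. Two distinct parts $A,B$ are *homogeneous* if $\lambda$ is constant on $A\times B$ and constant on $B\times A$. A $\Lambda$-graph has *twin-width at most $d$* if its singleton parts can be merged, two at a time, into one part, so that every part is at all times inhomogeneous with at most $d$ others.

**Lemma 6.** *If $H$ has twin-width at most $d$, then $\mathrm{mw}_r(H)\le(d+1)^r+1$.*

*Proof.* Let $\mathcal P^0,\mathcal P^1,\dots$ be the partitions. Let $R^t$ consist of the pairs inside a part of $\mathcal P^t$ and the pairs between inhomogeneous parts. Then $(\mathcal P^t,R^t)$ is a state and $R^t\subseteq R^{t+1}$. The first of these sets is empty, and the last contains all pairs.

To pass from $t$ to $t+1$, add the new pairs one at a time and then merge. A ball of radius $r$ in $R^{t+1}$ meets at most $(d+1)^r$ parts of $\mathcal P^{t+1}$, and so at most $(d+1)^r+1$ parts of $\mathcal P^t$. This bounds the width of every intermediate state. ∎

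View a permutation $\sigma$ as a $\Lambda$-graph on its positions, where $\lambda(i,j)$ records whether $i<j$ and whether $\sigma(i)<\sigma(j)$. Occurrences of a pattern are then exactly its induced copies. The permutations avoiding any one fixed pattern have bounded twin-width [5, 17]. Lemma 6 and Theorem 1 give (f), with subsequences identified by their sets of positions.

For ordered graphs, let $\lambda(x,y)$ record both order and adjacency. A hereditary class of ordered graphs with $2^{O(n)}$ members on $n$ vertices has bounded twin-width [4]. This gives (g).

## 7 Maximal Edge-induced Subgraphs

We now list the maximal edge sets of a graph $G$ that contain no copy of finitely many given graphs. We assume that the given graphs have no isolated vertices.

Orient the edges arbitrarily, writing $e=(e^1,e^2)$. Let $L(G)$ be the $\Lambda$-graph on $E(G)$ with

$$\lambda(e,f)=\{(i,j): e^i=f^j\}.$$

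These labels determine the oriented graph formed by a set of edges. Forbidding a subgraph $H$ therefore amounts to forbidding the $\Lambda$-graphs $L(H)$, over all orientations of $H$.

Given a linear order of the vertices, $y$ is *weakly $r$-reachable* from $x$ if some path of length at most $r$ joins $x$ to $y$ and has $y$ as its smallest vertex. In a class of bounded expansion, for each $r$ there is a constant $c$ such that every graph has an order in which each vertex weakly $r$-reaches at most $c$ vertices [24].

**Lemma 7.** *If a graph $H$ has such an order, then $\mathrm{mw}_r(L(H))\le 12c+6$.*

*Proof.* Let the order be $h_1<\dots<h_p$. At stage $t$, for $t=p,p-1,\dots,0$, call $h_1,\dots,h_t$ the *hubs*. The *mask* of an edge $e$ is the pair $(e^1,e^2)$ with every non-hub replaced by $*$. Let $\mathcal P^t$ group the edges by mask, and let $R^t$ consist of the pairs of edges sharing a non-hub endpoint.

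Two distinct edges whose pair is unresolved can share only hubs, so their masks determine their label. Thus $(\mathcal P^t,R^t)$ is a state. At stage $p$ the parts are singletons and no pair is resolved. As $t$ decreases, the partition gets coarser and the resolved set grows.

Consider a path of length at most $r$ in $R^t$ from $e$ to $f\ne e$. The edge $f$ has a non-hub endpoint. If its other endpoint is a hub $h$, then the shared endpoints along the path give a walk of length at most $r$ from an endpoint of $e$ to $h$. All other vertices of this walk are non-hubs, so $h$ is weakly $r$-reachable from that endpoint. There are at most $2c$ such hubs. Counting the mask of $e$ and the masks $(*,*)$, $(h,*)$ and $(*,h)$, the ball around $e$ meets at most $4c+2$ parts.

To pass from stage $t$ to stage $t-1$, add the new resolved pairs one at a time and then coarsen. Each part of $\mathcal P^{t-1}$ is the union of at most three parts of $\mathcal P^t$, according to whether $h_t$ is the first endpoint, the second, or neither. Every intermediate state thus has width at most $3(4c+2)$. At stage $0$ there is a single part, and we resolve the remaining pairs one at a time. ∎

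In both (h) and (i), the graphs formed by the solutions lie in a class of bounded expansion. Lemma 7 and Theorem 1 prove these items, and complete the proof of Theorem 2. Item (h) applies, for example, whenever one of the forbidden subgraphs is a path or a star.

## 8 Infinitely many obstructions

Bounded merge-width does not suffice if we only assume that the property is hereditary and easy to test. The following statement places the reduction of Lawler, Lenstra and Rinnooy Kan [20] inside a tree.

**Proposition 8.** *There is a hereditary class of vertex-colored forests, recognizable in polynomial time, whose maximal induced subgraphs cannot be listed in output-polynomial time unless $\mathrm P=\mathrm{NP}$, even when the input is a tree.*

*Proof.* For a CNF formula $\varphi$, build a colored tree $T_\varphi$. Its *spine* is a path made of a start vertex, vertices spelling $\varphi$ in binary, one slot for each literal, and an end vertex. Each slot has one pendant leaf, which stands for its literal.

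Forbid every subtree of every $T_\varphi$ that consists of the whole spine and a set of leaves meeting all clauses and containing a complementary pair. A forest can be tested in polynomial time by examining the path between each start vertex and each end vertex.

If $\varphi$ is unsatisfiable, every solution in $T_\varphi$ omits just one spine vertex or just the leaves of one clause. There are then polynomially many solutions. Moreover, $\varphi$ is satisfiable exactly when some solution contains the whole spine and meets every clause. Run an output-polynomial algorithm for the time it would need in the unsatisfiable case. If it does not stop, $\varphi$ is satisfiable. If it stops, its output decides satisfiability. ∎

## 9 Conclusions

We have shown that one neighboring function gives polynomial delay for every finitely defined property whose solutions have bounded merge-width. The condition concerns the objects being listed, and the algorithm uses it only to choose the size of its patches.

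The result has three limitations. The exponent of the delay is large, the space is proportional to the number of solutions, and we do not treat the variant in which solutions must be connected. Improving any of these would be of interest.

Two cases on arbitrary inputs remain outside the theorem. Triangle-free graphs are finitely defined but have unbounded merge-width. Planar graphs have bounded merge-width but infinitely many obstructions. Deciding whether their maximal induced subgraphs can be listed with polynomial delay would test each of our two hypotheses separately.

## References

[1] A. Atminas, V. Lozin, I. Razgon. Linear time algorithm for computing a small biclique in graphs without long induced paths. SWAT 2012.

[2] G. Bagan. MSO queries on tree decomposable structures are computable with linear delay. CSL 2006.

[3] H. Bodlaender, F. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. Thilikos. (Meta) kernelization. *J. ACM*, 2016.

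[4] É. Bonnet, U. Giocanti, P. Ossona de Mendez, P. Simon, S. Thomassé, S. Toruńczyk. Twin-width IV: ordered graphs and matrices. *J. ACM*, 2024.

[5] É. Bonnet, E. J. Kim, S. Thomassé, R. Watrigant. Twin-width I: tractable FO model checking. *J. ACM*, 2022.

[7] C. Brosse, A. Lagoutte, V. Limouzy, A. Mary, L. Pastor. Efficient enumeration of maximal split subgraphs and induced sub-cographs and related classes. arXiv:2007.01031.

[8] Y. Cao. Enumerating maximal induced subgraphs. arXiv:2004.09885.

[9] S. Cohen, B. Kimelfeld, Y. Sagiv. Generating all maximal induced subgraphs for hereditary and connected-hereditary graph properties. *J. Comput. Syst. Sci.*, 2008.

[10] A. Conte, R. Grossi, A. Marino, T. Uno, L. Versari. Proximity search for maximal subgraph enumeration. *SIAM J. Comput.*, 2022. arXiv:1912.13446.

[11] P. Damaschke. Induced subgraphs and well-quasi-ordering. *J. Graph Theory*, 1990.

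[12] J. Dreier, S. Toruńczyk. Merge-width and first-order model checking. STOC 2025.

[13] Z. Dvořák, S. Norin. Strongly sublinear separators and polynomial expansion. *SIAM J. Discrete Math.*, 2016.

[14] T. Eiter, G. Gottlob. Identifying the minimal transversals of a hypergraph and related problems. *SIAM J. Comput.*, 1995.

[16] R. Ganian, P. Hliněný, J. Nešetřil, J. Obdržálek, P. Ossona de Mendez. Shrub-depth: capturing height of dense graphs. *Log. Methods Comput. Sci.*, 2019.

[17] S. Guillemot, D. Marx. Finding small patterns in permutations in linear time. SODA 2014.

[20] E. Lawler, J. K. Lenstra, A. Rinnooy Kan. Generating all maximal independent sets: NP-hardness and polynomial-time algorithms. *SIAM J. Comput.*, 1980.

[21] A. Mary. Lower bounds for minimal-transversal enumeration of bounded-dimension hypergraphs and the maximum minimal hitting set problem. arXiv:2610.28012.

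[22] G. Miller, S.-H. Teng, W. Thurston, S. Vavasis. Separators for sphere-packings and nearest neighbor graphs. *J. ACM*, 1997.

[23] T. Uno. Two general methods to reduce delay and change of enumeration algorithms. NII Technical Report, 2003.

[24] X. Zhu. Colouring graphs with bounded generalized colouring number. *Discrete Math.*, 2009.
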